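\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hred}{\widetilde{H}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\st}{star}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Characteristic-independence without a computer]
{Characteristic-independence of Betti numbers of graph ideals, without a computer.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katzman proved that the first six Betti numbers of a graph ideal are the same over
every field, that so are all its Betti numbers if the graph has at most ten vertices,
and that exactly four graphs with eleven vertices are exceptions to the latter statement.
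All three results rest on computer enumeration, as does Javadekar's extension to the
seventh Betti number.

We give a short proof by hand. A flag complex which is minimal with torsion in its first
homology has a vertex with at least six neighbours and at least four non-neighbours, and
so has at least eleven vertices. This and a count of edges settle the first seven Betti
numbers and the graphs with at most ten vertices. The case of equality yields the four
exceptional graphs.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Let $K$ be a field and let $I$ be a homogeneous ideal of $R=K[x_1,\dots,x_n]$.
The graded Betti numbers of $R/I$ are $\beta_{i,j}=\dim_K\Tor^R_i(R/I,K)_j$, and its
$i$th Betti number $\beta_i=\sum_j\beta_{i,j}$ is the rank of the $i$th module in a
minimal free resolution.

A set of monomials defines an ideal over every field, but the Betti numbers of this ideal
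can vary with the characteristic. For square-free monomials of degree $2$, Terai and Hibi
\cite{TH} showed that $\beta_3$ and $\beta_4$ do not vary. Katzman \cite{K} proved that
$\beta_i$ does not vary for $i\leq 6$, that no Betti number varies for $n\leq 10$, and that
for $n=11$ there are just four ideals whose Betti numbers vary. His treatment of $\beta_6$
goes through the case $n\leq 10$, where the homology of more than $8000$ complexes is
computed by machine. For $n=11$ he searches through some two million graphs.
Adamaszek \cite{A2} confirmed the results on first homology by another enumeration.
Recently Javadekar \cite{J} showed that a flag complex with torsion in its $d$th homology
has at least $d+10$ vertices, and deduced that $\beta_7$ does not vary either. His proof
takes Katzman's computations for $n\leq 11$ as input.

Here we prove all these statements from Hochster's formula and elementary topology.
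Sections \ref{s1}--\ref{s3} contain the complete proof of the main theorem: $\beta_{i,j}$ is
independent of $K$ if $i\leq 7$ or $j\leq 10$ (Theorem \ref{main}). Section \ref{s4}, which is
not needed for this, finds the four examples with $n=11$ (Theorem \ref{four}) and so shows
that both bounds are sharp.

Two observations replace the computations. First, we take a complex with torsion which is
minimal under deletion of \emph{edges} as well as vertices. For torsion in $\HH_1$ this
leaves only three possible links with at most five vertices. Second, torsion in $\HH_1$ forces
the \emph{non-neighbours} of every vertex to carry a non-bounding cycle.

The remaining ingredients have precedents. The condition on vertex links in a minimal example
is used in \cite{K}, \cite{A2} and \cite{J}. The edge count in the proof of Theorem
\ref{bound} is the one Javadekar applies when $d=3$ and $n=12$, here run with minimum degree
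$3$ instead of $2$. For \emph{surfaces} other than the sphere, the bound of eleven vertices was
proved by hand by Bibby, Odesky, Wang, Wang, Zhang and Zheng \cite{BO}, who also use the
non-neighbours of a vertex in their study of the torus.

For a finite simple graph $G$, let $\Delta(G)$ be the simplicial complex of its independent
sets. The complexes of this form are the \emph{flag complexes}: those in which any set of
pairwise adjacent vertices is a face. The \emph{graph ideal} of $G$ is generated by the
products $uv$ over the edges of $G$, and $\beta^K_{i,j}(G)$ denotes the Betti numbers of the
quotient by this ideal, which is the Stanley--Reisner ring of $\Delta(G)$.

Unless a graph is named, the words \emph{adjacent}, \emph{neighbour} and \emph{degree} refer
to the $1$-skeleton of the flag complex $X$ under discussion. We write $X_W$ for the
subcomplex induced on a set $W$ of vertices, and $W(v)$ for the set of \emph{non-neighbours}
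of $v$, that is, the vertices other than $v$ not adjacent to $v$. If $X=\Delta(G)$, then $W(v)$
is the set of neighbours of $v$ in $G$. Links and stars in a flag complex are induced
subcomplexes. Homology has integer coefficients unless others are shown.

\section{Hochster's formula and links.}\label{s1}

\begin{thm}[Hochster's formula, Theorem 5.1 in \cite{H}]\label{hochster}
For every graph $G$,
$$\beta^K_{i,j}(G)=\sum_{\#W=j}\dim_K\Hred_{j-i-1}\big(\Delta(G)_W;K\big),$$
where $W$ ranges over sets of vertices of $G$.
\end{thm}

The Universal Coefficient Theorem now gives the following.

\begin{cor}\label{uct}
If $\beta^K_{i,j}(G)$ depends on $K$, then $\Hred_d(\Delta(G)_W)$ has torsion for some set $W$
of $j$ vertices and some $d\in\{j-i-1,\,j-i-2\}$. Necessarily $d\geq 1$.
\end{cor}

Let $\sigma$ be a vertex or an edge of a flag complex $X$. The faces not containing $\sigma$
form a flag subcomplex $X-\sigma$, and the other faces are the unions of $\sigma$ with faces of
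its link. So for any abelian group $F$ the pair $(X,X-\sigma)$ gives an exact sequence
\begin{equation}\label{del}
\Hred_k(X-\sigma;F)\rightarrow\Hred_k(X;F)\rightarrow\Hred_{k-\#\sigma}(\link\sigma;F).
\end{equation}

\begin{lem}[cf.~Lemma 2.1 in \cite{TH}]\label{octa}
If $G$ has $n$ vertices and $\Hred_k(\Delta(G);F)\neq 0$, then $n\geq 2k+2$. If $n=2k+2$,
then $G$ consists of $k+1$ disjoint edges.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=-1$ being trivial. Let $Y$ be a minimal induced subcomplex
of $\Delta(G)$ with $\Hred_k(Y;F)\neq0$. By (\ref{del}) and induction, each vertex of $Y$ has at
least $2k$ neighbours in $Y$. It also has a non-neighbour in $Y$, because $Y$ is not a cone.
Thus $n\geq 2k+2$, and in case of equality $Y=\Delta(G)$ and each vertex has exactly one
non-neighbour.
\end{proof}

\section{Neighbours and non-neighbours in a complex with torsion.}\label{s2}

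Call a flag complex $X$ \emph{$d$-critical} if $\Hred_d(X)$ has torsion but $\Hred_d(Y)$ is
torsion-free for every proper subcomplex $Y$ which is flag. We do not require $Y$ to be
induced. Every flag complex with torsion in $\Hred_d$ contains a $d$-critical one.

\begin{lem}\label{links}
Let $X$ be $d$-critical and let $\Hred_d(X)$ have an element of prime order $p$. Then
$\Hred_d(\link v;\F_p)\neq0$ for every vertex $v$, and $\Hred_{d-1}(\link e;\F_p)\neq0$ for
every edge $e$.
\end{lem}
\begin{proof}
If this fails for a vertex or edge $\sigma$, then by (\ref{del}) the map
$\Hred_{d+1}(X-\sigma;\F_p)\to\Hred_{d+1}(X;\F_p)$ is onto. The Universal Coefficient Theorem
gives a natural surjection $\Hred_{d+1}(-;\F_p)\to\Tor(\Hred_d(-),\F_p)$. Hence
$\Tor(\Hred_d(X-\sigma),\F_p)=0$ maps onto $\Tor(\Hred_d(X),\F_p)\neq0$, which is absurd.
\end{proof}

\begin{lem}\label{non4}
Let $X$ be a flag complex with torsion in $\HH_1(X)$. Then every vertex $v$ has at least four
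non-neighbours, and if it has exactly four they induce a $4$-cycle.
\end{lem}
\begin{proof}
Put $W=W(v)$. Let $t:X\to[0,1]$ be the sum of the barycentric coordinates indexed by $W$, and let
$M=t^{-1}(1/2)$. The open set $\{t<1\}$ deformation retracts onto the cone $\st v$, the open set
$\{t>0\}$ onto $X_W$, and their intersection onto $M$. The Mayer--Vietoris sequence reads
\begin{equation}\label{mv}
\HH_1(M)\rightarrow\HH_1(X_W)\rightarrow\HH_1(X)\rightarrow\HH_0(M).
\end{equation}
As $\HH_0(M)$ is free, $\HH_1(X_W)\neq0$. Now apply Lemma \ref{octa} with $k=1$.
\end{proof}

In higher degrees a weaker statement will do. It is a form of known reductions for vertices of
degree at most $2$ in $G$; see \cite{E}, \cite{B} and \S5 of \cite{A1}.

\begin{lem}\label{non2}
Let $X$ be a flag complex with torsion in $\Hred_d(X)$, and suppose that some vertex $v$ has at
most two non-neighbours. Then a flag complex with fewer vertices has torsion in $\Hred_{d-1}$.
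\end{lem}
\begin{proof}
For $u\in W(v)$, let $L_u$ be the subcomplex induced on the common neighbours of $u$ and $v$.
If $W(v)$ contains no edge, then
$$\Hred_d(X)\cong\HH_d(X,\st v)\cong\bigoplus_{u\in W(v)}\Hred_{d-1}(L_u)$$
and we are done.

Otherwise $W(v)$ is an edge $ab$. Since $X$ is flag, the cones $\st a$ and $\st b$ meet in a cone
with apex $a$, so their union is acyclic. This union and $\st v$ cover $X$ and meet in
$L_a\cup L_b$, whence $\Hred_d(X)\cong\Hred_{d-1}(L_a\cup L_b)$. No edge of $L_a\cup L_b$ joins a
vertex outside $L_a$ to a vertex outside $L_b$. Thus each clique of $L_a\cup L_b$ lies in one of
the induced subcomplexes $L_a$, $L_b$, and $L_a\cup L_b$ is flag.
\end{proof}

\section{The first seven Betti numbers.}\label{s3}

We begin with torsion in $\HH_1$. A $1$-critical complex $X$ is connected. By Lemma \ref{links},
the link $L$ of any vertex is non-empty, and the link in $L$ of any vertex of $L$ has at least two
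components. In particular:
\begin{itemize}
\item[($*$)] every vertex of $L$ has at least two neighbours in $L$, and every corner of a
triangle in $L$ has a neighbour in $L$ which is adjacent to neither of the other two corners and
is distinct from them.
\end{itemize}

\begin{prop}\label{surface}
Let $X$ be $1$-critical.
\begin{enumerate}
\item[(a)] If the link of every vertex of degree at least $6$ is a cycle, then $X$ is a closed surface.
\item[(b)] $X$ has a vertex of degree at least $6$, and hence at least $11$ vertices.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L$ be a vertex link with at most five vertices. By ($*$), a triangle in $L$ would require
three further vertices, so $L$ is a triangle-free graph of minimum degree at least $2$. If it
contains a $5$-cycle, it is that cycle. If not, it is bipartite with a part of size $2$, and so
is a $4$-cycle or the complete bipartite graph $K_{2,3}$.

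To prove (a) we must exclude $K_{2,3}$. Suppose that it occurs, with larger part $T$, and let $Z$
be the set of all vertices whose link is a $K_{2,3}$ with larger part $T$. If $y\in Z$ and
$y'\notin T$ is a neighbour of $y$, then the edge $yy'$ has link $T$. So $\link y'$ is not a cycle,
and it must be a $K_{2,3}$ with larger part $T$. Thus all neighbours of vertices of $Z$ lie in
$Z\cup T$. For $x\in T$, the link of $x$ is connected, contains $Z$ and misses $T$, so its vertex
set is $Z$. As $X$ is connected, $Z\cup T$ is the whole vertex set. But then $x$ has only two
non-neighbours, contrary to Lemma \ref{non4}.

For (b), suppose that all degrees are at most $5$. Then $X$ is a closed surface by (a). A vertex
has at least four neighbours and four non-neighbours, so $X$ has $n\geq 9$ vertices, and
$$6\chi(X)=\sum_v(6-\deg v)\geq n\geq 9 .$$
Hence $X$ is a sphere, which has no torsion. So some vertex has at least six neighbours, and by
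Lemma \ref{non4} it has at least four non-neighbours.
\end{proof}

\begin{thm}[cf.~Theorem 1.1 in \cite{J}]\label{bound}
If $X$ is a flag complex with $n$ vertices and $\Hred_d(X)$ has torsion, then $n\geq d+10$.
\end{thm}
\begin{proof}
We may assume that $X=\Delta(G)$ is $d$-critical. The case $d=1$ is Proposition \ref{surface}(b).
Let $d\geq2$, assume the result for $d-1$, and suppose that $n\leq d+9$. For the rest of this proof,
degrees and neighbours are taken in $G$.

By Lemma \ref{non2} and induction, all degrees are at least $3$. Let $v$ be any vertex of maximum
degree $D$, and let $G_v$ be obtained from $G$ by deleting $v$ and its neighbours, so that
$\link v=\Delta(G_v)$. Lemmas \ref{links} and \ref{octa} show that $G_v$ has at least $2d+2$
vertices. Therefore
$$2d+3+D\leq n\leq d+9,$$
and $(d,D,n)$ is one of $(2,3,10)$, $(2,3,11)$, $(2,4,11)$, $(3,3,12)$. The second is impossible,
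since a $3$-regular graph has an even number of vertices. In the other three, $G_v$ has exactly
$2d+2$ vertices, so it consists of disjoint edges by Lemma \ref{octa}. The number $m$ of edges
between $G_v$ and the neighbours of $v$ then satisfies
$$12\leq 2(2d+2)\leq m\leq D(D-1)\leq 12 .$$
Equality holds throughout. So $D=4$, all vertices of $G_v$ have degree $3$ in $G$, and the
neighbours of $v$ have degree $4$ and are pairwise non-adjacent. The same conclusions apply to a
neighbour $u$ of $v$, as $u$ also has maximum degree. But $G_u$ contains the other neighbours of $v$,
and these have degree $4$, a contradiction.
\end{proof}

\begin{thm}\label{main}
For every graph $G$, the number $\beta^K_{i,j}(G)$ is independent of $K$ whenever $i\leq7$ or
$j\leq10$. In particular, the first seven Betti numbers of a graph ideal are independent of $K$,
and all of them are if $G$ has at most ten vertices.
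\end{thm}
\begin{proof}
If $\beta^K_{i,j}(G)$ depends on $K$, then Corollary \ref{uct} and Theorem \ref{bound} give some
$d\geq\max\{1,\,j-i-2\}$ with $j\geq d+10$. Hence $j\geq11$ and $i\geq 8$.
\end{proof}

\section{The four examples with eleven vertices.}\label{s4}

\begin{prop}\label{two}
Up to isomorphism there are at most two $1$-critical complexes with $11$ vertices, and each has
$30$ edges.
\end{prop}
\begin{proof}
Let $X$ be such a complex. All degrees are at most $6$ by Lemma \ref{non4}. Let $v$ be any vertex
of degree $6$; one exists by Proposition \ref{surface}(b). Its non-neighbours induce a $4$-cycle
$C=c_0c_1c_2c_3$, with indices read modulo $4$. Put $L=\link v$, and let $L_i$ be the subcomplex of
$L$ induced on the neighbours of $c_i$. Each $L_i$ has at most four vertices.

\smallskip
\noindent\emph{Step 1: a closed walk in $L$.}
The space $M$ in (\ref{mv}) is the union of the products $L_i\times c_i$ and
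$(L_i\cap L_{i+1})\times c_ic_{i+1}$. Since $\HH_0(M)$ is free, torsion in $\HH_1(X)$ is equivalent
to the image of $\HH_1(M)$ in $\HH_1(C)=\Z$ being a non-zero proper subgroup.

Form a multigraph $\Gamma$ mapping to $C$ as follows. Its vertices over $c_i$ are the components of
$L_i$. Each vertex $x$ of $L_i\cap L_{i+1}$ gives an edge over $c_ic_{i+1}$, joining the two
components which contain $x$. Loops in $M$ and loops in $\Gamma$ have the same winding numbers
around $C$, so $\Gamma$ has a simple cycle with winding number $k\geq2$.

This cycle never moves backwards along $C$. If it did, two consecutive edges of it would lie over
one edge $c_ic_{i+1}$, and at least $k+2\geq4$ of its edges would lie over $c_ic_{i+1}$. That forces
$L_i=L_{i+1}$. The two consecutive edges would then have the same ends, which is impossible in a
simple cycle of length greater than $2$.

So the cycle provides components $S_j$ of $L_j$ and vertices $x_j\in S_j\cap S_{j+1}$, for
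$j\in\Z/4k$, such that $S_j\neq S_{j'}$ for distinct $j\equiv j'\pmod 4$. Choose a path $P_j$ in $S_j$
from $x_{j-1}$ to $x_j$, of length $\ell_j\geq0$. These paths form a closed walk $\gamma$ of length
$\ell=\sum\ell_j$. The paths $P_j$ and $P_{j+4}$ are disjoint and no edge joins them. As they contain
$x_j$ and $x_{j+3}$ respectively,
\begin{equation}\label{three}
\ell_{j+1}+\ell_{j+2}+\ell_{j+3}\geq2\qquad\text{for all }j.
\end{equation}
Summing gives $3\ell\geq8k$. Counting vertices in the four $L_i$ gives $\ell+4k\leq16$. Hence $k=2$
and $\ell\leq8$.

Consider the flag subcomplex whose edges are those of $C$, those of $\gamma$, and those joining the
vertices of each $P_j$ to $v$ and to $c_j$. Its space $M$ lies inside that of $X$ and still has a loop
of winding number $2$, so this subcomplex has torsion in $\HH_1$. By criticality it equals $X$.
Thus $\gamma$ covers all vertices and edges of $L$, and
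\begin{equation}\label{degs}
\deg x=1+\deg_Lx+\#\{j: x\in P_j\}\quad(x\in L),\qquad \deg c_j=4+\ell_j+\ell_{j+4}.
\end{equation}

\smallskip
\noindent\emph{Step 2: $L$ is a hexagon.}
Let $L$ have $e\leq\ell$ edges. Summing (\ref{degs}) over $x\in L$ gives $6+2e+(\ell+8)\leq36$, so
$e\leq7$. By ($*$) all degrees in $L$ are at least $2$, and $L$ has no triangle, since a triangle
would make their sum at least $15$. Call an edge of $L$ \emph{dominating} if every other vertex of $L$
is adjacent to one of its ends. There is no such edge, because each edge lies on some $P_j$ and
nothing in $P_{j+4}$ is adjacent to its ends.

Suppose that $e=7$. Then $L$ has one vertex of degree $4$ or two vertices of degree $3$, all other
degrees being $2$. A vertex $x$ of degree $4$ has just one non-neighbour $y$ in $L$, and the edge from
$x$ to a neighbour of $y$ is dominating. If there are two vertices of degree $3$, then $\gamma$ must
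repeat an edge. As $\ell\leq8$ there is only one repetition, and by parity the repeated edge joins
these two vertices. It is dominating, since $L$ has no triangle. Hence $e=6$, and $L$, being
connected, is a hexagon.

\smallskip
\noindent\emph{Step 3: the lengths $\ell_j$.}
Step 2 applies to every vertex of degree $6$, so $X$ is a closed surface by Proposition
\ref{surface}(a). Each edge of $L$ therefore lies on exactly one $P_j$. So $\ell=6$, the walk $\gamma$
goes once around the hexagon, and $X$ is determined by the cyclic sequence $(\ell_0,\dots,\ell_7)$.
It has $4+6+6+14=30$ edges.

By (\ref{degs}), each $\ell_j$ is at most $2$, and no two consecutive terms vanish, for otherwise a
vertex would lie on four of the paths and have degree $7$. If $q$ terms equal $2$, then $q+2$ terms
vanish. By (\ref{three}), two zeros at distance $2$ have a $2$ between them. The distances between
successive zeros sum to $8$, so $8\geq2q+3\cdot 2$ and $q\leq1$. Up to rotation the sequence is one of
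$$(0,1,1,0,1,1,1,1),\qquad(0,1,1,1,0,1,1,1),\qquad(0,2,0,1,1,0,1,1).$$
Only for the second does $C$ contain a vertex of degree $4$. For the third, $c_3$ has degree $6$, and
the middle vertex of $P_1$ is a non-neighbour of $c_3$ of degree $4$. Starting again with $c_3$ in
place of $v$ therefore produces the second sequence. This leaves at most two complexes.
\end{proof}

We now write down two graphs with $11$ vertices and $25$ edges. The graph $A$ has vertices $z$ and
$r_i,s_i$ for $i\in\Z/5$, and edges
$$zr_i,\quad r_ir_{i+1},\quad s_ir_{i-1},\quad s_ir_{i+1},\quad s_is_{i+2}.$$
The graph $B$ has vertices $w,t_0,t_1$ and $a_i,b_i$ for $i\in\Z/4$, and edges
$$wa_i,\quad wt_0,\quad wt_1,\quad t_0t_1,\quad a_ia_{i+1},\quad b_ia_i,\quad b_ia_{i+1},\quad
b_ib_{i+2},\quad b_it_{i\bmod2}.$$
Adding $1$ to all indices is an automorphism of each graph, which we call rotation. Up to rotation,
the vertex links in $\Delta(A)$ (left) and $\Delta(B)$ (right) are the following cycles.
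$$\begin{array}{ll@{\qquad\qquad}ll}
z:   & s_0\,s_1\,s_2\,s_3\,s_4       & w:   & b_0\,b_1\,b_2\,b_3\\
r_0: & s_0\,r_2\,s_2\,s_3\,r_3       & t_0: & a_0\,a_2\,b_3\,a_1\,a_3\,b_1\\
s_0: & z\,s_1\,r_3\,r_0\,r_2\,s_4    & a_0: & a_2\,t_0\,b_1\,b_2\,t_1\\
     &                               & b_0: & w\,b_1\,a_3\,t_1\,a_2\,b_3
\end{array}$$
Both complexes are thus connected closed surfaces with Euler characteristic $11-30+20=1$, that is,
projective planes. (Two such triangulations are also found, by computer, in \cite{BO}.) Each contains a
$1$-critical subcomplex, which has $11$ vertices and $30$ edges and so is the whole complex. They are not
isomorphic, since $w$ has degree $6$ in $B$ while $A$ has maximum degree $5$. Hence they are the
complexes of Proposition \ref{two}.

\begin{thm}\label{four}
Up to isomorphism, the graphs with $11$ vertices whose Betti numbers depend on $K$ are
$$A,\qquad B,\qquad A'=A-r_0r_1,\qquad A''=A-r_0r_1-r_2r_3 .$$
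For each of them $\beta_{8,11}$ and $\beta_{9,11}$ equal $1$ in characteristic $2$ and $0$ otherwise,
and all other graded Betti numbers are independent of $K$.
\end{thm}
\begin{proof}
Let $G$ be a graph with $11$ vertices whose Betti numbers depend on $K$. By Corollary \ref{uct} and
Theorem \ref{bound}, $\HH_1(\Delta(G))$ has torsion. So $\Delta(G)$ contains a copy of $\Delta(A)$ or
$\Delta(B)$, and we may take $G$ to be obtained from $A$ or $B$ by deleting edges.

In this proof degrees and neighbours are taken in the graphs. By Lemma \ref{non4}, every vertex has
degree at least $4$ in $G$, and the neighbours of a vertex of degree $4$ induce two disjoint edges.
In particular, no edge at a vertex $s_i$, $b_i$ or $t_i$ is deleted, and each $r_i$ or $a_i$ loses at
most one edge.

\smallskip
\noindent\emph{Case I: $G\subseteq A$.}
If $zr_0$ were deleted, $r_1$ would be isolated among the four remaining neighbours
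$r_1,r_4,s_1,s_4$ of $r_0$. By rotation, no edge $zr_i$ is deleted. The deleted edges thus form a
matching in the pentagon $r_0r_1r_2r_3r_4$, and up to rotation $G$ is $A$, $A'$ or $A''$.

\smallskip
\noindent\emph{Case II: $G\subseteq B$.}
If $a_0a_1$ were deleted, $b_0$ would be isolated among the four remaining neighbours
$w,a_3,b_0,b_3$ of $a_0$. So only edges $wa_i$ are deleted, and either $G=B$ or, after a rotation,
$G\subseteq B-wa_0$. The bijection
$$(w;\ a_0,a_1,a_2,a_3;\ b_0,b_1,b_2,b_3;\ t_0,t_1)\mapsto
(r_3;\ s_3,r_2,z,r_4;\ s_1,r_1,r_0,s_0;\ s_4,s_2)$$
is an isomorphism from $B-wa_0$ to $A'$, so we are back in Case I.

\smallskip
Conversely, the edge $r_0r_1$ of $\Delta(A')$ lies in the single facet $\{r_0,r_1,r_3,s_3\}$, and the
edge $r_2r_3$ of $\Delta(A'')$ lies in the single facet $\{r_2,r_3,r_0,s_0\}$. So $\Delta(A'')$ collapses
to $\Delta(A')$, which collapses to $\Delta(A)$. All four complexes are therefore homotopy equivalent to
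the projective plane, and Theorems \ref{hochster} and \ref{main} give the assertion about their Betti
numbers. Finally, $A'$ and $A''$ have $24$ and $23$ edges, so no two of the four graphs are isomorphic.
\end{proof}

\section{Appendix: comparison with Katzman's list.}

The graphs of Theorem \ref{four} match the graphs $G_1,\dots,G_4$ in the appendix of \cite{K} under the
following labellings.
$$\begin{array}{llll}
A\cong G_4:   & z=11, & (r_i)=(2,5,9,4,10), & (s_i)=(7,6,1,3,8);\\
A''\cong G_1: & z=11, & (r_i)=(3,6,2,4,8),  & (s_i)=(1,9,10,5,7);\\
B\cong G_3:   & w=11, & (a_i)=(2,5,9,6),    & (b_i)=(10,1,3,8),\quad (t_0,t_1)=(7,4).
\end{array}$$
The last labelling also identifies $G_2$ with $B-wa_2\cong A'$.

\end{document}
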